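\documentclass{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\reach}[1]{\overset{#1}{\leftrightsquigarrow}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calP}{\mathcal{P}}

\begin{document}
\title{The complexity of reconfiguration\\ on graphs of treewidth three}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
In {\sc vertex cover reconfiguration}, one vertex cover of a graph has to be turned into another by inserting and removing single vertices, and every set on the way must be a vertex cover with at most $k$ vertices.
The problem is equivalent to token jumping for independent sets, and it is the usual source of hardness for {\sc dominating set reconfiguration}.
It has been known since 2014 to be PSPACE-complete for some unspecified constant treewidth, and it was recently shown to be NP-hard at treewidth four.
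We prove that it is PSPACE-complete at treewidth three, even on graphs of bounded bandwidth.
This answers, for token jumping, two questions of Abbas, Hamieh, Mouawad and Slim.
The width is best possible if treewidth two is tractable, as Bousquet conjectured.
It follows that {\sc dominating set reconfiguration} is PSPACE-complete on chordal graphs with no clique of size five.
The proof rests on a general scheme which lets a reduction change almost all of a solution in a single move.
\end{abstract}

\section{Introduction}

Think of a communication network in which a monitor installed at a node observes all links at that node.
A set of nodes that together observe every link is a {\em vertex cover}.
Finding a smallest one is NP-hard~\cite{GJ79}, but it becomes an exercise in dynamic programming when the network resembles a tree, that is, when its treewidth is small.
The same holds for independent sets and dominating sets.

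\subsection{Our problem}

Now imagine that the monitors must be relocated while the network is running.
We own $k$ monitors, we install or remove one at a time, and no link may ever go unobserved.
Deciding whether a given placement can be turned into another one is the {\sc vertex cover reconfiguration (VCR)} problem.
If nodes rather than links have to be observed, we obtain {\sc dominating set reconfiguration (DSR)}.
Passing to complements gives {\sc token jumping}, in which an independent set is changed by moving one token at a time to an arbitrary vertex.

All three problems are easy on trees.
We ask how far from a tree a graph must be before they become hard.

\subsection{Known and related results}

VCR is PSPACE-complete in general~\cite{IDHPSUU}.
Kami\'nski, Medvedev and Milani\v{c}~\cite{KMM12} proved the equivalence with {\sc token jumping} and solved the latter on even-hole-free graphs, which include forests and chordal graphs.
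Wrochna~\cite{Wro18} showed PSPACE-completeness for bounded bandwidth, and hence for bounded treewidth.
Van der Zanden~\cite{Zan15} added planarity and maximum degree three.
In both results the width is an unspecified constant.

Haddadan et al.~\cite{HIMNOST} began to separate the easy graph classes for DSR from the hard ones.
They gave linear-time algorithms for trees, interval graphs and cographs.
By reductions from VCR, they also proved PSPACE-completeness for several classes, among them split graphs and graphs of bounded bandwidth.

Explicit widths appeared only a decade later.
Bousquet et al.~\cite{BDMMP25} proved that the token sliding version of DSR is PSPACE-complete at treewidth $12$, and noted that their method gives no constant for the version studied here.
The closest work to ours is by Abbas, Hamieh, Mouawad and Slim~\cite{AHMS26}.
They proved that {\sc token jumping} and its sliding analogue are NP-hard at treewidth four.
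They asked whether these problems are PSPACE-hard at treewidth four, and whether either is NP-hard at treewidth three.
They also record Bousquet's conjecture that treewidth two admits a polynomial-time algorithm~\cite[Section~10]{AHMS26}.

\subsection{Our contribution}

We show that VCR and {\sc token jumping} are PSPACE-complete on graphs of treewidth three and bounded bandwidth.
This settles both questions of~\cite{AHMS26} for token jumping, and the conjecture above says that the width cannot be lowered.
We deduce that DSR is PSPACE-complete on chordal graphs of treewidth three and bounded bandwidth.

A reconfiguration reduction normally has to control every intermediate set, and separators with three vertices leave little room for that.
We give a general scheme that removes most of this burden.
It provides enough spare vertices to rearrange the main part of the graph at will.
It also attaches {\em locks}, each of which needs all the spare vertices in order to change its state.
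Only the minimum solutions of the main part then matter.
We apply the scheme to a puzzle in which many mountain climbers must stay at a common altitude and share one rope.

Several ingredients have precedents.
De Berg, Jansen and Mukherjee~\cite{BJM18} showed that doubled trees need many spare tokens and that graphs of small pathwidth need few.
Our locks are built from such trees, and their analysis adapts the argument of Parsons~\cite{Par78} for searching ternary trees.
Abbas et al.~\cite{AHMS26} use the net rotation of a token on a triangle as a counter, and give each check its own counter value.
Our altitude is such a counter.
Climbers at equal altitude are a classical subject~\cite{GPY89}.

A star on a lemma means that its proof is given in the appendix.

\section{Preliminaries}

\subsubsection{Hitting sets and reconfiguration.}
A {\em hitting set} of a family of sets is a set that meets every member of the family.
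Vertex covers are the hitting sets of the edges, and dominating sets are the hitting sets of the closed neighborhoods.
A {\em reconfiguration sequence} is a sequence of hitting sets in which consecutive sets differ in one element.
We write $X \reach{k} Y$ if such a sequence leads from $X$ to $Y$ and all its sets have size at most $k$.
An instance $(G,C_s,C_t,k)$ of VCR asks whether $C_s \reach{k} C_t$ holds for the vertex covers $C_s$ and $C_t$ of $G$.
DSR is defined in the same way.
These problems and {\sc token jumping} lie in PSPACE by Savitch's theorem.

\subsubsection{Width parameters.}
A {\em tree decomposition} of a family of sets is a tree of sets called {\em bags}, such that each member of the family lies in some bag and the bags containing any given element form a subtree.
Its {\em width} is the largest bag size minus one.
The {\em treewidth} of a graph is the least width of a tree decomposition of its edges.
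Its {\em bandwidth} is the least $b$ such that the vertices can be listed with adjacent vertices at most $b$ places apart.

We call a tree decomposition {\em $m$-local} if the elements can be partitioned into groups $W_0,W_1,\ldots$ of size at most $m$ so that each bag lies in two consecutive groups.
Listing the groups in order shows that a graph with such a decomposition has bandwidth less than $2m$.

\section{PSPACE-completeness}\label{sec:hardness}

Our main result is the following theorem, which we prove in Section~\ref{sec:scheme}.

\begin{theorem}\label{the:main}
There is a constant $m$ such that {\sc VCR} is PSPACE-complete on graphs given with an $m$-local tree decomposition of width three, and hence on graphs of treewidth at most three and bounded bandwidth.
This holds even if $C_s$ and $C_t$ are minimum vertex covers and $k=|C_s|+16$.
\end{theorem}

We first derive its consequences for the other two problems.

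\begin{corollary}
{\sc Token jumping} is PSPACE-complete on graphs of treewidth at most three and bounded bandwidth.
\end{corollary}

\begin{proof}
Two independent sets of size $r$ are connected by jumps if and only if they are connected by additions and deletions through independent sets of size at least $r-1$~\cite{KMM12}.
Given an instance from Theorem~\ref{the:main}, let $r=|V(G)|-k+1$, and choose $r$ vertices outside $C_s$ and $r$ vertices outside $C_t$.
These two independent sets are connected by jumps exactly when $C_s\reach{k}C_t$.
\qed
\end{proof}

\begin{corollary}\label{cor:dsr}
{\sc DSR} is PSPACE-complete on chordal graphs of treewidth at most three and bounded bandwidth.
\end{corollary}

\begin{proof}
We adapt the reduction of Haddadan et al.~\cite{HIMNOST}.
Take an instance from Theorem~\ref{the:main}; we may assume that $G$ has no isolated vertex.
Turn every bag into a clique.
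Then, for each edge $uv$ of the original graph $G$, add a vertex $w_{uv}$ adjacent to $u$ and $v$.
The resulting graph $H$ is chordal and has treewidth at most three.
Its bandwidth is bounded, because $G$ has bounded degree and $w_{uv}$ can join the group of $u$.

Every vertex cover of $G$ dominates $H$, so a sequence for $G$ is also one for $H$.
Conversely, map each $w_{uv}$ to a fixed end of $uv$, and each vertex of $G$ to itself.
A dominating set of $H$ meets $\{u,v,w_{uv}\}$, so its image is a vertex cover of $G$ of no larger size.
Consecutive sets have images that differ in at most one vertex.
Thus $(H,C_s,C_t,k)$ is an equivalent instance of DSR.
\qed
\end{proof}

\section{General scheme for hardness at small treewidth}\label{sec:scheme}

Section~\ref{sec:general} presents the scheme, and Section~\ref{sec:climb} introduces the climbing puzzle.
Section~\ref{sec:three} expresses the puzzle in the form that the scheme requires.

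\subsection{General scheme}\label{sec:general}

A {\em locked system} $\calS=(V,\calE,\calP)$ consists of a finite set $V$, a family $\calE$ of subsets of $V$ of size two or three, and a list $\calP$ of ordered pairs $(p,q)$ of distinct elements of $V$.
We call the members of $\calE$ {\em constraints}, and we call $p$ the {\em key} of the pair $(p,q)$.
A pair may be listed more than once, and its copies are counted separately.
By a tree decomposition of $\calS$ we mean one of all its constraints and pairs.

Let $\mu$ be the minimum size of a hitting set of $\calE$.
A {\em solution} is a hitting set of $\calE$ of size $\mu$ that also meets every pair.
From a solution $X$ to a solution $Y$, a pair $(p,q)$ is {\em crossed} if neither $p$ nor $q$ lies in $X\cap Y$.
It is crossed {\em outward} if $p\in X$ and $q\in Y$, and {\em inward} if $q\in X$ and $p\in Y$.
We say that $X$ and $Y$ are {\em linked} if at most one pair is crossed outward and at most one is crossed inward.
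This relation is symmetric.
Note that linked solutions may differ in arbitrarily many elements.

Finally, $\calS$ is {\em $d$-smooth} if any two solutions $X$ and $Y$ are joined by a reconfiguration sequence of hitting sets of $\calE$, each of which contains $X\cap Y$ and has size at most $\mu+d$.

\begin{theorem}\label{the:scheme}
Fix $d\ge 0$.
From a $d$-smooth locked system $\calS$ and two solutions $X_s$ and $X_t$, one can construct in polynomial time an instance $(G,C_s,C_t,k)$ of {\sc VCR} with the following properties.
\begin{itemize}
\item[{\rm (a)}] $C_s\reach{k}C_t$ holds if and only if $X_s$ and $X_t$ are joined by a sequence of solutions in which consecutive ones are linked.
\item[{\rm (b)}] $C_s$ and $C_t$ are minimum vertex covers, and $k=|C_s|+d+3$.
\item[{\rm (c)}] $G$ consists of $V$ and one gadget of bounded size for each constraint and each pair.
Every tree decomposition of $\calS$ of width three extends to one of $G$ of width three, in which each new bag lies in one gadget together with its constraint or pair.
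\end{itemize}
\end{theorem}

The rest of this subsection proves Theorem~\ref{the:scheme}.
Let $\beta=d+3$.

\subsubsection{The core.}
Start with the vertex set $V$, and turn each constraint of size two into an edge.
For each constraint $\{v_1,v_2,v_3\}$, add a new triangle $t_1t_2t_3$ and the edges $v_it_i$, as in the classical reduction to {\sc vertex cover}~\cite{GJ79}.
This graph is the {\em core}.
Let $\nu$ be $\mu$ plus twice the number of new triangles.

A vertex cover $C$ contains at least two vertices of each new triangle, and all three if it misses the corresponding constraint.
Adding to $C\cap V$ one element of each missed constraint gives a hitting set.
Therefore $C$ has at least $\nu$ vertices in the core, and if it has exactly $\nu$, then $C\cap V$ extends to a hitting set of size $\mu$.
The {\em excess} of the core is the number of its vertices in $C$ minus $\nu$.

\subsubsection{The locks.}
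Let $T$ be the complete ternary tree with $\beta+1$ levels.
Denote its root by $\rho$ and the children of $\rho$ by $u_1,u_2,u_3$.
For each pair $(p,q)$ we add a new {\em lock}.
It has two vertices $v^p,v^q$ for each node $v$ of $T$, and three further vertices $y_1,y_2,y_3$.
We add the following edges:
\begin{itemize}
\item $v^pv^q$ for each node $v$, and $v^pw^q$ and $v^qw^p$ for each edge $vw$ of $T$;
\item $\rho^qp$ and $\rho^pq$; and
\item edges from $y_i$ to $\rho^p$, $\rho^q$, $u_i^p$, $u_i^q$ and $p$, for $i=1,2,3$.
\end{itemize}
This completes the graph $G$.

To verify (c), use for each triangle the path of bags $\{v_1,v_2,v_3,t_1\}$, $\{v_2,v_3,t_1,t_2\}$, $\{v_3,t_1,t_2,t_3\}$.
For each lock, start with $\{p,q,\rho^p,\rho^q\}$ and attach to it, for each $i$, the path of bags
\[
\{p,\rho^p,\rho^q,y_i\},\qquad \{\rho^p,\rho^q,y_i,u_i^p\},\qquad \{\rho^p,y_i,u_i^p,u_i^q\}.
\]
Then follow $T$ downward, with a bag $\{v^p,v^q,w^p,w^q\}$ for each remaining edge $vw$.

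Fix a vertex cover $C$ and a lock.
A node $v$ is {\em doubled} if $v^p,v^q\in C$.
Otherwise it has {\em color} $p$ or $q$, according to which of its two vertices is in $C$.
The edges above impose exactly three rules.
Adjacent nodes cannot have different colors.
If $\rho$ has a color, then that element of $V$ is in $C$.
If $y_i\notin C$, then $\rho$ and $u_i$ are doubled and $p\in C$.

Let $\lambda=|V(T)|+3$.
The {\em excess} of the lock is the number of its vertices in $C$ minus $\lambda$.
It equals the number of doubled nodes minus the number of vertices $y_i$ outside $C$.

We assign values to the nodes from the leaves upward.
The value of a leaf is its color, and it is undefined if the leaf is doubled.
An inner node takes the value shared by at least two of its children, and its value is undefined if no two children share a defined value.
The {\em state} of the lock is the value of $\rho$.
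The lock is {\em open} if its state is undefined.

\begin{lemma}\label{lem:lock}
For every vertex cover $C$ of $G$, each lock satisfies the following.
\begin{itemize}
\item[{\rm (i)}] Its excess is nonnegative. If the excess is zero, then all nodes have the same color, this color is the state, and it belongs to $C$.
\item[{\rm (ii)}] If it is open, then its excess is at least $\beta$, and equality implies $p\in C$.
\item[{\rm (iii)}] One addition or deletion cannot change its state from $p$ to $q$ or from $q$ to $p$.
\end{itemize}
\end{lemma}

\begin{proof}
Call a node {\em deep} if it is none of $\rho,u_1,u_2,u_3$.
If all $y_i$ are in $C$, the excess is the number of doubled nodes.
Otherwise $p\in C$, the root is doubled, and each missing $y_i$ is offset by the doubled node $u_i$.
The excess is then at least one plus the number of doubled deep nodes.
Thus the excess is nonnegative, and it is zero only if no node is doubled.
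This gives (i).

For (ii), note that an inner node with undefined value has a child with undefined value.
We claim that if $v$ has undefined value and its subtree has $r$ levels, then this subtree contains at least $r$ doubled nodes.
This is clear for $r=1$, so let $r\ge2$.
If two children of $v$ are undefined, induction gives $2(r-1)\ge r$ doubled nodes.
Otherwise one child is undefined and contributes $r-1$ doubled nodes, and the other two have values $p$ and $q$.
Their subtrees contain a leaf of color $p$ and a leaf of color $q$, and the path between these leaves contains one more doubled node.
This proves the claim.
An open lock therefore has at least $\beta+1$ doubled nodes.
By the claim for an undefined grandchild of $\rho$, it also has at least $\beta-1$ doubled deep nodes.
Now (ii) follows from the first paragraph.

Finally, doubling a node can only turn defined values into undefined ones, which gives (iii).
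\qed
\end{proof}

Let $\kappa=\nu+\lambda|\calP|$ and $k=\kappa+\beta$.
The size of a vertex cover is $\kappa$ plus the sum of all excesses.
A {\em standard cover} of a solution $X$ is a vertex cover $C$ of size $\kappa$ with $C\cap V=X$.
To obtain one, omit from each triangle a vertex with a neighbor in $X$, give all nodes of each lock one color that belongs to $X$, and take all vertices $y_i$.
Let $C_s$ and $C_t$ be standard covers of $X_s$ and $X_t$.
Then (b) holds, and the next two lemmas give (a).

\begin{lemma}
If $C_s\reach{k}C_t$, then $X_s$ and $X_t$ are joined by a sequence of linked solutions.
\end{lemma}

\begin{proof}
Call a cover in the reconfiguration sequence {\em special} if it is the first, is the last, or has an open lock.
The total excess is at most $\beta$.
By Lemma~\ref{lem:lock}, a special cover $C$ therefore has at most one open lock, and the core and all locks that are not open have excess zero.
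Moreover, $C$ contains the key of the open lock, if there is one, and the state of every other lock.
Hence $C\cap V$ extends to a solution.
Fix such a solution for each special cover; the first is $X_s$ and the last is $X_t$.

Let $C$ and $C'$ be consecutive special covers, with solutions $X$ and $X'$.
A lock that is open in neither of them is never open between them.
By Lemma~\ref{lem:lock}(iii) it keeps its state, so its pair is not crossed.
The lock open in $C$ has its key in $X$, so its pair can only be crossed outward.
The lock open in $C'$ has its key in $X'$, so its pair can only be crossed inward.
Thus $X$ and $X'$ are linked.
\qed
\end{proof}

\begin{lemma}
If $C$ and $C'$ are standard covers of linked solutions $X$ and $Y$, then $C\reach{k}C'$.
\end{lemma}

\begin{proof}
We first describe how to {\em turn} a lock.
Suppose that the cover contains the key and all $y_i$, that $\rho$ is doubled, and that all other nodes have the same color.
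We want to give those nodes the opposite color.
A subtree with $r$ levels whose parent is doubled can be recolored with at most $r$ of its nodes doubled at a time: double its root, recolor the subtrees of the children one after another, and give the root the new color.
Now, for $i=1,2,3$ in turn, double $u_i$, delete $y_i$, recolor the subtrees of the children of $u_i$, add $y_i$, and give $u_i$ the new color.
The excess of the lock is never more than $2-1+(\beta-1)=\beta$.

Any two standard covers of the same solution are connected within the threshold.
Indeed, a triangle is adjusted by one addition and one deletion.
If a lock has different colors in the two covers, then both $p$ and $q$ lie in the solution, so we can double its root, turn it, and give the root the new color.
It therefore suffices to connect some standard cover of $X$ to some standard cover of $Y$.

Start with a cover in which the lock of every uncrossed pair has a color in $X\cap Y$.
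Perform the following steps, ignoring any lock that does not exist.
\begin{itemize}
\item[(1)] Double the root of the lock crossed outward, and turn this lock. Its key is in $X$.
\item[(2)] Double the root of the lock crossed inward. The two locks now cover all their edges to $V$, and each has excess one.
\item[(3)] Change $X$ into $Y$ along a sequence given by smoothness. Before deleting an element, adjust the triangles one at a time so that every omitted vertex has a neighbor in $V$ that stays. The total excess is at most $2+d+1=\beta$.
\item[(4)] Give the root of the lock crossed outward its new color, which is in $Y$.
\item[(5)] Turn the lock crossed inward, whose key is in $Y$, and give its root the new color.
\end{itemize}
The result is a standard cover of $Y$.
\qed
\end{proof}

\subsection{Climbers with one rope}\label{sec:climb}

Let $\gamma\ge1$ be an integer given in unary, and let $N=3\gamma+3$ and $L=3N$.
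A {\em trail} has positions $0,1,\ldots,L$, and position $i$ has {\em altitude}
\[
z(i)=\begin{cases}
i & \text{if } 0\le i\le N \quad\text{(slope 1)},\\
2N-i & \text{if } N\le i\le 2N \quad\text{(slope 2)},\\
i-2N & \text{if } 2N\le i\le 3N \quad\text{(slope 3)}.
\end{cases}
\]
{\em Step} $j$ joins positions $j-1$ and $j$.
Each of $n$ climbers has a private copy of the trail, on which some steps are {\em marked} as needing the rope.
Every marked step must join the altitudes $3t$ and $3t+1$ for some $t\in\{1,\ldots,\gamma\}$.
In particular, the two steps next to a marked step exist, are unmarked, and lie on the same slope as it.

A {\em placement} gives each climber a position, all at the same altitude.
In a {\em move}, every climber takes one step in either direction, the result is again a placement, and at most one climber uses a marked step.
{\sc Rope climbing} asks whether one given placement can be reached from another by moves.

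\begin{lemma}[*]\label{lem:climb}
{\sc Rope climbing} is PSPACE-hard.
\end{lemma}

The idea is that the slope of a climber stores a value, and that a trip between the lowest and the highest altitude checks a list of pairwise conflicts among these values.

\subsection{Graphs of treewidth three}\label{sec:three}

Fix an instance of {\sc rope climbing}.
We construct a locked system $\calS$ that simulates it.
All subscripts $r,f,g,\ell$ below are in $\mathbb{Z}_3$, and $\equiv$ denotes congruence modulo three.

The elements are divided into {\em layers}, which form a rooted tree.
Below the root layer hangs a path of $nL$ layers, the {\em spine}.
For each climber $c\in\{1,\ldots,n\}$, a path of $L$ further layers, {\em branch} $c$, hangs below the $(cL)$-th spine layer.
The layers of a branch are numbered $1,\ldots,L$ from the top, and layer $j$ corresponds to step $j$.
It is a {\em gate} if step $j$ is unmarked for $c$.
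In that case we denote by $g$ the residue with $g\not\equiv z(j-1)$ and $g\not\equiv z(j)$.
For every branch layer $j$ we denote by $f$ the residue of $z(j)$.
Thus $f\ne g$ in a gate.

\subsubsection{Elements and constraints.}
The root layer has elements $h_0,h_1,h_2$, any two of which form a constraint.
Every other layer has its own six elements $a_r,b_r$, and every branch layer has two more elements $e,\bar e$.
We write $b'_r$ for the element $b_r$ of the parent layer, or for $h_r$ if the parent is the root.
Each non-root layer has the following constraints:
\begin{itemize}
\item[(C1)] $\{b'_r,a_r\}$ for every $r$;
\item[(C2)] $\{a_r,b_r\}$ for every $r$, except for $r=g$ in a gate;
\item[(C3)] in a gate, $\{a_g,b_g,a_{g+1}\}$ and $\{a_g,b_g,a_{g+2}\}$;
\item[(C4)] in a gate, $\{a_g,b'_{g+1},b'_{g+2}\}$; and
\item[(C5)] in a branch layer, $\{e,\bar e\}$ and $\{\bar e,b_{f+1},b_{f+2}\}$.
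\end{itemize}
Informally, three wires run down the tree, and choosing $b_r$ means that wire $r$ carries a signal.
The root sends two signals, and the silent wire tells the altitude modulo three.
Each branch saves one element by ending both signals at a gate, and the choice of this gate records where the climber is.

\subsubsection{Pairs.}
The list $\calP$ contains the two {\em guards} $(h_2,h_1)$ and $(h_0,h_2)$.
In addition, layer $j$ of branch $c$ contributes pairs as follows.
\begin{itemize}
\item If step $j+1$ is marked for $c$, it contributes a {\em single} pair. This is $(e,a_f)$ if $z(j+1)>z(j)$, and $(a_f,e)$ otherwise.
\item In all other cases it contributes a {\em double} pair, that is, two copies of $(e,a_f)$.
\end{itemize}
Linked solutions never cross a double pair.

\subsubsection{Solutions.}
Let $\ell\in\mathbb{Z}_3$ and $J=(j_1,\ldots,j_n)$, where each layer $j_c$ is a gate of branch $c$ with $g\ne\ell$.
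The {\em standard solution} $X(\ell,J)$ consists of
\begin{itemize}
\item $h_{\ell+1},h_{\ell+2}$ in the root, and $a_\ell,b_{\ell+1},b_{\ell+2}$ in each spine layer;
\item $a_\ell,b_{\ell+1},b_{\ell+2},e$ in each layer $j<j_c$ of branch $c$;
\item $a_{g+1},a_{g+2},\bar e$ in layer $j_c$ of branch $c$; and
\item $a_0,a_1,a_2,\bar e$ in each layer $j>j_c$ of branch $c$.
\end{itemize}
This set meets every constraint.
In layer $j_c$, for instance, it contains $b'_g$ because $g\neq\ell$, and it contains one of $b'_{g+1},b'_{g+2}$.
It meets both guards.
It also meets all other pairs, because in layer $j$ of branch $c$ we have
\begin{equation}\label{eq:member}
e\in X(\ell,J)\iff j<j_c,\qquad
a_f\in X(\ell,J)\iff j\ge j_c \text{ or } z(j)\equiv\ell .
\end{equation}

\begin{lemma}\label{lem:solutions}
Every standard solution is a solution.
Every solution arises from a standard solution by replacing $e$ with $\bar e$ in some layers.
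\end{lemma}

\begin{proof}
Let $X$ be any hitting set.
For a non-root layer, let $B=\{r \mid b_r\in X\}$ and $B'=\{r\mid b'_r\in X\}$.
Let its {\em cost} be the number of its elements $a_r,b_r$ in $X$, minus three.
Call the layer {\em cheap} if it is a gate and $a_g,b_g\notin X$.

In a layer that is not cheap, $X$ meets every $\{a_r,b_r\}$, and by (C1) it contains both elements when $r\in B\setminus B'$.
The cost is thus at least $|B\setminus B'|\ge0$.
In a cheap layer, (C3) forces $a_{g+1},a_{g+2}\in X$, so the cost is $|B|-1$.
There we also have $g\in B'$ by (C1), and then $|B'|\ge2$ by (C4).

Let $j<j'$ be successive cheap layers of a branch.
The set $B$ of layer $j'-1$ has at least two members.
Each of them is in the set $B$ of layer $j$, or in the set $B\setminus B'$ of one of the layers $j+1,\ldots,j'-1$.
Hence the layers $j,\ldots,j'-1$ together cost at least $2-1=1$.
The last cheap layer costs at least $-1$.
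So a branch costs at least $-1$.
Equality requires that it has exactly one cheap layer, that this layer has $B=\emptyset$, and that its other layers cost zero.

Furthermore, $X$ contains at least two root elements and meets every $\{e,\bar e\}$.
Standard solutions attain all these bounds, so they are minimum hitting sets.

Now let $X$ be minimum, so that all the bounds are tight.
Then $X$ omits exactly one root element $h_\ell$, and each branch $c$ has one cheap layer $j_c$.
Every other non-root layer has $B\subseteq B'$ and exactly one element of each $\{a_r,b_r\}$ in $X$.
Since $|B'|\ge 2$ in layer $j_c$, all non-root layers above it have $B=\{\ell+1,\ell+2\}$, and $g\ne\ell$ in layer $j_c$.
For $c=n$ this covers the whole spine.
From layer $j_c$ on we have $B=\emptyset$, so (C5) forces $\bar e\in X$.
Thus $X$ has the stated form.
\qed
\end{proof}

No element $\bar e$ occurs in a pair.
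Replacing two solutions by their standard solutions therefore creates no new crossing and reverses none.
So we may restrict our attention to sequences of standard solutions.

In $X(\ell,J)$, exactly one end of step $j_c$ has altitude congruent to $\ell$.
We call this end the {\em position} of climber $c$, and say that $X(\ell,J)$ {\em represents} the resulting vector of positions.
Every position is an end of an unmarked step, so every placement is represented by some standard solution.

\begin{lemma}\label{lem:simulate}
Suppose that two standard solutions represent placements $I_s$ and $I_t$.
They are joined by a sequence of linked solutions if and only if $I_t$ can be reached from $I_s$ by moves.
\end{lemma}

\begin{proof}
Consider $X=X(\ell,J)$ and $X'=X(\ell',J')$.
Fix a climber $c$, and write $j=j_c$ and $j'=j'_c$.
If $j\le j'$, then Eq.~(\ref{eq:member}) shows that in branch $c$
\begin{equation}\label{eq:cross}
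\text{the pair of layer $t$ is crossed}\iff j\le t<j' \text{ and } z(t)\not\equiv\ell'.
\end{equation}
For such a crossed pair we have $a_f\in X$ and $e\in X'$.
The case $j\ge j'$ is symmetric.

\smallskip\noindent{\em From moves to links.}
Suppose that $X$ and $X'$ represent the same placement, so that $\ell=\ell'$.
If $j<j'$, then $j'=j+1$ and $z(j)\equiv\ell'$.
Hence no pair is crossed, and $X$ and $X'$ are linked.
It remains to find one link for each move.
For a climber who uses an unmarked step, choose the gate of that step in both solutions.
If nobody uses a marked step, then at most one guard is crossed, and nothing else.
Otherwise, for the one climber who uses a marked step, choose the two neighboring gates.
By Eq.~(\ref{eq:cross}), this crosses just one single pair.
No guard is crossed, because $\{\ell,\ell'\}=\{0,1\}$ and so $h_2\in X\cap X'$.

\smallskip\noindent{\em From links to moves.}
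Suppose that $X$ and $X'$ are linked, and let $i$ and $i'$ be the positions of $c$ in them.
We claim that $|i-i'|\le1$.
We also claim that if $i$ and $i'$ are the two ends of a marked step, then a pair of branch $c$ is crossed, inward if $z(i')>z(i)$ and outward otherwise.
Both claims are unchanged when $X$ and $X'$ are exchanged, so assume $j\le j'$.

If $j=j'$, then $i$ and $i'$ are ends of the unmarked step $j$, and we are done.
Let $j<j'$.
Since step $j'$ is unmarked, layer $j'-1$ has a double pair.
Eq.~(\ref{eq:cross}) then gives $z(j'-1)\equiv\ell'$, that is, $i'=j'-1$.
If $j'=j+1$, then $i$ and $i'$ are again ends of step $j$.

So let $j'\ge j+2$.
As $z(j'-2)\not\equiv\ell'$, the pair of layer $j'-2$ is crossed.
It must be single, so step $j'-1$ is marked.
Then step $j'-2$ is unmarked, and $z(j'-3)=z(j'-1)\pm2\not\equiv\ell'$.
If $j\le j'-3$, the double pair of layer $j'-3$ would be crossed.
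Therefore $j'=j+2$ and $i'=j+1$, step $j+1$ is marked, and $i\in\{j-1,j\}$.
There are two cases.
\begin{itemize}
\item If $z(j+1)>z(j)$, the pair $(e,a_f)$ of layer $j$ is crossed inward.
If $i=j-1$, then $(\ell,\ell')=(2,1)$, and the guard $(h_2,h_1)$ is crossed inward as well.
\item If $z(j+1)<z(j)$, the pair $(a_f,e)$ of layer $j$ is crossed outward.
If $i=j-1$, then $(\ell,\ell')=(2,0)$, and the guard $(h_0,h_2)$ is crossed outward as well.
\end{itemize}
Since $X$ and $X'$ are linked, we get $i=j$ in both cases, and the claims follow.

Now suppose in addition that $X$ represents a placement.
If $\ell=\ell'$, then no climber changes position.
Otherwise every climber takes one step, and each altitude changes by the number in $\{-1,1\}$ that is congruent to $\ell'-\ell$.
Two climbers on marked steps would cross two pairs in the same direction.
Hence $X'$ represents either the same placement or one reached by a move, and induction along the sequence finishes the proof.
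\qed
\end{proof}

The last lemma checks the hypotheses of the scheme.

\begin{lemma}[*]\label{lem:shape}
The system $\calS$ is $13$-smooth.
It has a tree decomposition of width three in which every bag lies in the union of a layer and its parent.
\end{lemma}

We can now prove Theorem~\ref{the:main}.
Given an instance of {\sc rope climbing}, construct $\calS$ and standard solutions that represent the two placements, and apply Theorem~\ref{the:scheme} with $d=13$.
This takes polynomial time and gives $k=|C_s|+16$.
By Lemmas~\ref{lem:simulate} and~\ref{lem:shape}, we obtain an equivalent instance of VCR with a tree decomposition of width three.

Let the group $W_i$ consist of the layers at depth $i$, together with the gadgets for their constraints and pairs.
Branch $c$ occupies the depths $cL+1,\ldots,(c+1)L$, so there are at most two layers at each depth.
The groups therefore have bounded size, and every bag lies in two consecutive groups.
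Theorem~\ref{the:main} now follows from Lemma~\ref{lem:climb}.

\section{Concluding remarks}

We have shown that separators of three vertices are enough to make VCR and {\sc token jumping} PSPACE-complete.
Corollary~\ref{cor:dsr} also sharpens the contrast that Haddadan et al.~\cite{HIMNOST} found among chordal graphs.
On trees and interval graphs, one spare vertex connects any two dominating sets.
On chordal graphs with cliques of size at most four, the problem is as hard as in general.
No constant number of spare vertices changes this, since Theorem~\ref{the:scheme} applies to our system with any fixed $d\ge13$.

Our argument does not address token sliding or treewidth two, and we do not claim that our graphs are planar.
Each lock has about $3^{17}$ vertices, so the bound on the bandwidth is large.
It would be interesting to determine the smallest pathwidth at which VCR is hard, and to decide the case of planar graphs of treewidth three.

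\begin{thebibliography}{99}

\bibitem{AHMS26}
H.~Abbas, H.~Hamieh, A.~E. Mouawad, and A.~Slim.
Independent set reconfiguration is hard at treewidth four.
arXiv:2611.20205, 2026.

\bibitem{BJM18}
M.~de~Berg, B.~M.~P. Jansen, and D.~Mukherjee.
Independent-set reconfiguration thresholds of hereditary graph classes.
{\em Discrete Appl. Math.}, 250:165--182, 2018. arXiv:1610.03766.

\bibitem{BDMMP25}
N.~Bousquet, Q.~Deschamps, A.~Mary, A.~E. Mouawad, and T.~Pierron.
The tape reconfiguration problem and its consequences for dominating set reconfiguration.
In {\em Proc. ESA 2025}, LIPIcs 351, article 29, 2025. arXiv:2505.00988.

\bibitem{GJ79}
M.~R. Garey and D.~S. Johnson.
{\em Computers and Intractability: A Guide to the Theory of NP-Completeness}.
Freeman, 1979.

\bibitem{GPY89}
J.~E. Goodman, J.~Pach, and C.~K. Yap.
Mountain climbing, ladder moving, and the ring-width of a polygon.
{\em Amer. Math. Monthly}, 96:494--510, 1989.

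\bibitem{GKMP09}
P.~Gopalan, P.~G. Kolaitis, E.~Maneva, and C.~H. Papadimitriou.
The connectivity of Boolean satisfiability: computational and structural dichotomies.
{\em SIAM J. Comput.}, 38:2330--2355, 2009.

\bibitem{HIMNOST}
A.~Haddadan, T.~Ito, A.~E. Mouawad, N.~Nishimura, H.~Ono, A.~Suzuki, and Y.~Tebbal.
The complexity of dominating set reconfiguration.
{\em Theoret. Comput. Sci.}, 651:37--49, 2016. arXiv:1503.00833.

\bibitem{IDHPSUU}
T.~Ito, E.~D. Demaine, N.~J.~A. Harvey, C.~H. Papadimitriou, M.~Sideri, R.~Uehara, and Y.~Uno.
On the complexity of reconfiguration problems.
{\em Theoret. Comput. Sci.}, 412:1054--1065, 2011.

\bibitem{KMM12}
M.~Kami\'nski, P.~Medvedev, and M.~Milani\v{c}.
Complexity of independent set reconfigurability problems.
{\em Theoret. Comput. Sci.}, 439:9--15, 2012.

\bibitem{Par78}
T.~D. Parsons.
Pursuit-evasion in a graph.
In {\em Theory and Applications of Graphs}, Lecture Notes in Math. 642, pages 426--441. Springer, 1978.

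\bibitem{Wro18}
M.~Wrochna.
Reconfiguration in bounded bandwidth and tree-depth.
{\em J. Comput. System Sci.}, 93:1--10, 2018. Preprint 2014.

\bibitem{Zan15}
T.~C. van~der Zanden.
Parameterized complexity of graph constraint logic.
In {\em Proc. IPEC 2015}, LIPIcs 43, pages 282--293, 2015.

\end{thebibliography}

\appendix
\section*{Appendix}
\setcounter{subsection}{0}
\renewcommand{\thesubsection}{\Alph{subsection}}

\subsection{Details omitted from Section~\ref{sec:climb}}
\subsubsection{Proof of Lemma~\ref{lem:climb}}
\begin{proof}
The following problem is PSPACE-complete~\cite{GKMP09}: given a 3-CNF formula $\varphi$ and satisfying assignments $\alpha_s$ and $\alpha_t$, decide whether $\alpha_s$ can be changed into $\alpha_t$ by flipping one variable at a time while $\varphi$ stays satisfied.
We may assume that every clause has exactly three literals, possibly repeated, and that no clause contains a variable and its negation.

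\smallskip\noindent{\em Construction.}
Each variable has one climber.
Its slope 1 {\em allows} the value false, its slope 3 allows true, and its slope 2 allows both.
Each clause $Q=\xi_1\vee\xi_2\vee\xi_3$ has two climbers $Q'$ and $Q''$, whose slopes {\em select} literals as follows.
\[
\begin{array}{c|ccc}
 & ~\text{slope 1}~ & ~\text{slope 2}~ & ~\text{slope 3}~\\ \hline
Q' & \xi_1 & \text{none} & \xi_2\\
Q'' & \xi_2 & \text{none} & \xi_3
\end{array}
\]
A {\em conflict} consists of two climbers and one slope for each.
There are two kinds:
\begin{itemize}
\item slope 2 of $Q'$ together with slope 2 of $Q''$, for each clause $Q$; and
\item a slope that selects a literal of a variable $x$, together with a slope of the climber of $x$ that allows a value falsifying this literal.
\end{itemize}
Number the conflicts $1,\ldots,\gamma$.
On each of the two slopes of conflict $t$, mark the step between the altitudes $3t$ and $3t+1$.

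A {\em profile} chooses a slope for every climber, and it is {\em valid} if it contains no conflict.
The climbers can travel between the altitudes $0$ and $N$ along the slopes of a profile if and only if it is valid.
A valid profile {\em encodes} an assignment if the climber of each variable is on the slope that allows only the assigned value.
Every satisfying assignment has such a profile.
The source and target placements are at altitude one, on profiles that encode $\alpha_s$ and $\alpha_t$.

\smallskip\noindent{\em From flips to moves.}
Call two valid profiles {\em neighbors} if they differ for one climber only, whose slope number changes by one.
The team can pass from a profile to a neighbor by going to altitude $N$ (to exchange slopes 1 and 2) or to altitude $0$ (to exchange slopes 2 and 3), and then returning to altitude one.

We first show that the profiles encoding a fixed satisfying assignment are connected through neighbors.
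The clauses can be treated separately.
Let $A'$ and $A''$ be the sets of slopes of $Q'$ and $Q''$ that select no false literal.
Both are intervals containing $2$, and the valid choices form the grid $A'\times A''$ without the point $(2,2)$.
Removing this point disconnects the grid only if one interval is $\{2\}$ and the other is $\{1,2,3\}$.
That cannot happen, because $3\in A'$ if and only if $1\in A''$.

Now suppose that flipping $x$ keeps $\varphi$ satisfied.
Then every clause has a true literal of a variable other than $x$.
Pass to a profile in which only such literals are selected, and move the climber of $x$ through slope 2 to its new slope.
Hence any sequence of flips can be simulated.

\smallskip\noindent{\em From moves to flips.}
Consider a sequence of moves from the source to the target.
During each maximal period with altitudes strictly between $0$ and $N$, the profile is constant.
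Call such a period a {\em traversal} if it is preceded by one of the altitudes $0,N$ and followed by the other.
List the source profile, the profiles of the traversals in order, and the target profile.
All of them are valid.
Between two consecutive entries, at most one of the altitudes $0,N$ is visited.
At altitude $N$ a climber can only exchange slopes 1 and 2, and at altitude $0$ only slopes 2 and 3.
So no climber is on slope 1 in one entry and on slope 3 in the next, or vice versa.

The assignments allowed by a valid profile form a subcube, and all of them satisfy $\varphi$.
Indeed, each clause has a selected literal, and no allowed value falsifies it.
By the previous paragraph, the subcubes of consecutive entries intersect.
The first is $\{\alpha_s\}$ and the last is $\{\alpha_t\}$.
Thus $\alpha_s$ and $\alpha_t$ are connected by flips through satisfying assignments.
\qed
\end{proof}

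\subsection{Details omitted from Section~\ref{sec:three}}
\subsubsection{Proof of Lemma~\ref{lem:shape}}
\begin{proof}
{\em Smoothness.}
Let $X$ and $Y$ be solutions.
Visit the layers in depth-first order, taking each branch before the rest of the spine.
When visiting a layer, add its elements of $Y\setminus X$.
As soon as a layer and all its children have been visited, {\em finish} it by deleting its elements of $X\setminus Y$.
Every set obtained in this way contains $X\cap Y$.

The root layer always contains its part of $X$ or its part of $Y$, so its constraints are hit.
Every other constraint lies in a layer and its parent.
Until the visit of that layer is complete, both layers contain their parts of $X$, and afterwards both contain their parts of $Y$.
So all the sets are hitting sets.

Give the root layer weight two, each spine layer weight three, and each branch layer weight four.
By Lemma~\ref{lem:solutions}, the number of elements that a solution has in a layer equals its weight, except that one layer in each branch has one fewer.
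The total weight is therefore $\mu+n$.
At any time, at most three layers are started but unfinished: the current layer, its parent, and the spine layer from which the current branch hangs.
Each of them exceeds its weight by at most four, and no other layer exceeds its weight.
At least $n-1$ branches agree entirely with $X$ or entirely with $Y$.
The size is thus at most $(\mu+n)-(n-1)+12=\mu+13$.

\smallskip\noindent{\em Width.}
The root layer gets the bag $\{h_0,h_1,h_2\}$, which contains the guards.
For every other layer, order $\mathbb{Z}_3$ so that $g$ comes first if the layer is a gate, and $f$ comes last if it is a branch layer.
Starting from $\{b'_0,b'_1,b'_2\}$, replace each $b'_r$ by $a_r$ in this order, and then replace each $a_r$ by $b_r$ in this order.
Each replacement gives a bag of size four, consisting of the current triple and the new element.
These six bags form a path, which we attach to the last such bag of the parent layer, or to the root bag.

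The six bags contain the constraints (C1) and (C2).
In a gate, the first bag $\{b'_0,b'_1,b'_2,a_g\}$ contains (C4), and the fourth bag $\{a_0,a_1,a_2,b_g\}$ contains (C3).
In a branch layer, the sixth bag is $\{a_f,b_0,b_1,b_2\}$.
We attach to it the bag $\{a_f,b_{f+1},b_{f+2},\bar e\}$, followed by $\{a_f,\bar e,e\}$.
These two bags contain (C5) and the pairs of the layer.
The bags containing any given element form a subtree, and each bag lies in a layer and its parent.
\qed
\end{proof}

\end{document}
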